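\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cSU}{{\mathcal{SU}}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rCH}{\underline{\mathrm{CH}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
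\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The Abel--Jacobi isomorphism for principal bundles]{The Abel--Jacobi isomorphism for one cycles on moduli spaces of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the moduli space of semistable principal bundles on a smooth projective curve $C$ of genus $g\geq 2$, for an almost simple, simply connected group and any twist by its centre. We show that the Abel--Jacobi map on the relative Chow group of null-homologous one cycles of a log resolution is an isomorphism onto $Jac(C)$, with integer coefficients. There are exactly three exceptions, all for $SL_2$ or $SL_3$ in genus at most three. Iyer and Lewis treated $SL_2$ in genus at least four, with rational coefficients and modulo higher Chow cycles on the boundary. Using a recent theorem of Hu and Wu, we extend the isomorphism to groups which are not simply connected. We also show that, on the usual Chow group of one cycles of Kirwan's resolution, the Abel--Jacobi map has an infinite dimensional kernel.
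\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g\geq 2$, and let $\cSU_C(r,L)$ be the moduli space of semistable vector bundles on $C$ of rank $r$ and determinant $L$. This variety is unirational, so its zero cycles carry no information. For one cycles there is an Abel--Jacobi map, and one would like to know whether it identifies the null-homologous cycles with $Jac(C)$.

For $r=2$ and $L$ of odd degree, the following are known:
\begin{eqnarray*}
\CH_1(\cSU_C(2,L);\Q) &\simeq& \CH_0(C;\Q) \quad\mbox{\cite{CH}},\\
\CH_1(\cSU_C(2,L)) &\simeq& \CH_0(C) \quad\mbox{\cite{LLP}}.
\end{eqnarray*}
The rational Chow motives of the smooth moduli spaces of ranks two and three are computed in \cite{FHP1}, \cite{FHP2}, and the rational motive of the stack of vector bundles in \cite{HP}.

When the moduli space is singular, Iyer and Lewis \cite{IL} proposed to use the relative Chow group of a log resolution $(\ov X,\ov Y)$. Their main theorem has two parts. The first is the surjectivity of the rational Abel--Jacobi map for $\cSU_C(r,\cO(x))$, when $g\geq 3$. The second concerns Kirwan's resolution of $\cSU_C(2,\cO_C)$, of dimension $n$, and gives for $g\geq 4$ an isomorphism
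\begin{equation}\label{ILmap}
\frac{\rCH^{n-1}(\ov X,\ov Y;\Q)_{\hom}}{\rCH^{n-1}(\ov Y,1;\Q)^o}\longrightarrow Jac(C)\otimes\Q .
\end{equation}
The denominator stands for the null-homologous classes which come from higher Chow cycles on $\ov Y$.

In this paper we remove the denominator, use integer coefficients, allow any simple type of structure group, and determine the exact range of genera.

Let $G$ be a connected reductive group with connected centre $Z$, whose derived group $G'$ is almost simple and simply connected. Write $\det:G\to G^{\ab}=G/G'$, and fix a $G^{\ab}$-bundle $\xi$ on $C$. Let $X$ be the moduli space of semistable $G$-bundles with determinant $\xi$, and put $n=\dim X$. Let $\delta\in\pi_1(G_{\ad})$ be the topological type of the associated bundles for $G_{\ad}=G/Z$. Every pair $(G',\delta)$ arises in this way. For trivial $\xi$ we get the moduli space of $G'$-bundles. For $G=GL_r$ we get $\cSU_C(r,L)$, with $\delta=\deg L \bmod r$.

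Let $U\subset X$ be the locus of regularly stable bundles, that is, stable bundles with automorphism group $Z$. It is smooth, and for $g\geq3$ it is the whole smooth locus \cite{BH}. Let $\ov X$ be any smooth projective compactification of $U$ whose boundary $\ov Y$ is a simple normal crossing divisor (empty if $U=X$). Put
$$
IJ(U):=\frac{H^{2n-3}_c(U,\C)}{F^{n-1}+H^{2n-3}_c(U,\Z)}.
$$
With these notations, we prove:

\begin{theorem}\label{main}
Suppose that $(G',\delta,g)$ is not one of the triples
\begin{equation}\label{list}
(SL_2,0,2),\qquad (SL_2,0,3),\qquad (SL_3,0,2).
\end{equation}
Then $IJ(U)\simeq Jac(C)$, and the Abel--Jacobi map
$$
AJ:\rCH^{n-1}(\ov X,\ov Y)_{\hom}\longrightarrow IJ(U)
$$
is an isomorphism. The cycle class map to $H_2(U,\Z)$ is surjective, and the Hecke curves give an exact sequence
$$
0\to \CH_0(C)\to \rCH^{n-1}(\ov X,\ov Y)\to \pi_1(G_{\ad})\to 0 .
$$
Each triple in \eqref{list} is a true exception. For the first, $IJ(U)$ is not compact. For the other two, the kernel of $AJ$ contains elements of infinite order.
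\end{theorem}

In the form used by Iyer and Lewis, only one exception remains.

\begin{theorem}\label{quotient}
If $(G',\delta,g)\neq(SL_2,0,2)$, then the Abel--Jacobi map induces an isomorphism \eqref{ILmap}. Here $Jac(C)\otimes\Q$ is the intermediate Jacobian of the weight $2n-3$ quotient of $H^{2n-3}_c(U,\Q)$. For $(SL_2,0,2)$ the left side of \eqref{ILmap} is zero.
\end{theorem}

We prove these theorems on a moduli stack $\cB$ which contains $U$, using the interpretation of the relative Chow group as motivic homology (see the Appendix). Classes in motivic homology need not be represented by curves. So we first show, in \S\ref{complete}, that on $\cB$ the classes of complete curves generate: the quotient by these classes has finite exponent and is also divisible. A complete curve in $\cB$ is a bundle on a product of two curves. In \S\ref{hecke} we simplify this bundle by Hecke modifications and deformations until its class can be read off. Both steps use Serre's Conjecture II for function fields of surfaces, proved by de Jong, He and Starr \cite{dJHS}. This is why no prime has to be inverted, even for $E_8$. With rational coefficients, the vector bundle case of the isomorphism can also be deduced from \cite{HP} and excision, when the non-stable locus has codimension at least three.

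Hu and Wu \cite{HW1} recently compared Lawson homology with singular homology for one cycles on rationally connected varieties. Their theorem offers another way to pass from rational to integer coefficients. We use it only for the following extension.

\begin{theorem}\label{isogeny}
Let $H$ be any almost simple group. Exclude type $A_1$ if $g\leq 3$, and type $A_2$ if $g=2$. Let $U_H$ be the moduli space of regularly stable $H$-bundles of a given topological type. Then $IJ(U_H)\simeq Jac(C)$, and the Abel--Jacobi map on null-homologous relative one cycles is an isomorphism after tensoring with $\Q$. By \cite[Theorem 3.2]{HW1}, it is an isomorphism with integer coefficients.
\end{theorem}

Finally, the relative Chow group cannot be replaced by the usual one. Let $\Kum$ be a desingularisation of the Kummer variety $Jac(C)/\pm1$.

\begin{proposition}\label{usual}
Suppose $\gcd(r,\deg L)>1$ and $(r,g)\neq(2,2)$. Let $\ov X\to\cSU_C(r,L)$ be a projective log resolution which is an isomorphism over the stable locus. Then the kernel of the Abel--Jacobi map on $\CH_1(\ov X;\Q)_{\hom}$ surjects onto the infinite dimensional group $\CH_0(\Kum;\Q)_{\hom}$.
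\end{proposition}

This contradicts Corollary 8.3 in the arXiv version of \cite{IL}, which is a step in the argument given there for \eqref{ILmap}. The isomorphism \eqref{ILmap} itself is correct, by Theorem \ref{quotient}. Our proofs do not use the results of \cite{IL}.

\section{Hecke curves and Abel--Jacobi surjectivity}\label{surj}

\subsection{The moduli stack}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and a point $x\in C$. A cocharacter $\nu\in X_*(T)$ and a point $y\in C$ define a $T$-bundle $\cO(\nu y)$. After tensoring with a $Z$-bundle of degree zero, we may assume that $\xi=\det\cL_0$, where $\cL_0=\cO(\nu x)$ for some $\nu$. Let $E_0$ be the $G$-bundle induced by $\cL_0$.

Let $\cN$ be the stack whose $S$-points are the $G$-bundles on $C\times S$ with determinant isomorphic to $\xi$ locally on $S$. Let $\cB$ be its rigidification along $Z$, obtained by removing $Z$ from all automorphism groups. The stack $\cB$ is smooth, it is finite \'etale over the stack of $G_{\ad}$-bundles of type $\delta$, and it contains $U$ as an open substack. The stack $\cM$ of pairs $(E,\det E\simeq\xi)$ is a gerbe over $\cB$, banded by the centre of $G'$.

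The morphism $\cN\to\cB$ is a gerbe banded by the torus $Z$. By Tsen's theorem, a morphism from a smooth curve $\Gamma$ to $\cB$ is therefore given by a $G$-bundle $E$ on $C\times\Gamma$ with determinant of the form $\xi\boxtimes\eta$. The same holds for points of $\cB$ over a field of transcendence degree at most one over an algebraically closed field.

We write $A_1(-)$ for the motivic homology group defined in the Appendix. Thus $A_1(U)=\rCH^{n-1}(\ov X,\ov Y)$. If $\Gamma$ is complete, then $E$ has a class $[E]\in A_1(\cB)$.

\begin{lemma}\label{codim}
Let $c$ be the codimension of $\cB\setminus U$ in $\cB$. Then $c\geq3$, unless $(G',\delta,g)$ is in \eqref{list} or equals $(SL_2,1,2)$. We have $c\geq 2$ unless it equals $(SL_2,0,2)$.
\end{lemma}
\begin{proof}
We may count dimensions for $G_{\ad}$. A non-stable bundle has a reduction to a maximal parabolic subgroup, with nilradical $\mathfrak n$, whose associated $\mathfrak n$-bundle has degree $e\geq0$. By Riemann--Roch, such bundles have codimension at least $(g-1)\dim\mathfrak n+e$. We have $\dim\mathfrak n\geq3$, except that $\dim\mathfrak n=r-1$ for $G'=SL_r$ with $r=2,3$. In those two cases $e\equiv\pm\delta \bmod r$.

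If a bundle is stable but not regularly stable, its adjoint bundle has a nontrivial automorphism of finite order \cite{Ra}. It then reduces to the centraliser of an element $s\neq1$ of finite order in $G_{\ad}$. Such bundles have codimension at least $g-1$ times the dimension of the conjugacy class of $s$. This dimension is at least $4$ when the rank of $G'$ is at least two. For $G'=SL_2$ the case does not occur, since stable vector bundles are simple.
\end{proof}

\subsection{Hecke curves}
A \emph{modification} of a $G$-bundle $E$ at $y\in C$ is a $G$-bundle $E'$, together with an isomorphism $E'\simeq E$ away from $y$ whose determinant extends to an isomorphism over $y$. The modifications at $y$ form an ind-variety $\Gr(E,y)$ which maps to $\cB$. It is isomorphic to the affine Grassmannian of $G'$, and is a union of rational projective Schubert varieties.

A $B$-reduction of the fibre $E_y$ decomposes $\Gr(E,y)$ into affine cells, the Iwahori orbits. There is one cell of dimension zero, namely $E$, and one cell of dimension one. The closure of the latter is a projective line, which we call a \emph{Hecke curve} at $y$. For $G=GL_2$ these are the curves of Narasimhan and Ramanan \cite{NR2}.

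The next lemma is a form of the uniformisation theorem of \cite{DS} in which no field extension is needed.

\begin{lemma}\label{unif}
Let $K$ be a field of transcendence degree at most one over an algebraically closed field $\kappa\supset\C$. Then every $K$-point of $\cB$ lifts to $\Gr(E_0,x)$. In particular, the corresponding $G$-bundle is trivial on $(C\setminus x)_K$.
\end{lemma}
\begin{proof}
The point is given by a bundle $E$ on $C_K$ with $\det E\simeq\xi$. The trivialisation of $\xi$ away from $x$ reduces $E$ to a $G'$-bundle on $(C\setminus x)_K$. By \cite{dJHS}, every torsor under a split simply connected semisimple group over the function field of a surface over $\kappa$ is trivial. So our $G'$-bundle is generically trivial. By \cite{Ha}, a generically trivial torsor under such a group over a Dedekind ring is trivial. A trivialisation exhibits $E$ as a modification of $E_0$ at $x$.
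\end{proof}

A $B$-reduction of $E_0$ over $C$ gives a ruled surface $P\to C$ with a morphism to $\cM$, whose fibre over $y$ is a Hecke curve at $y$. Pulling back to $P$ and pushing forward, we get
$$
h:\CH_0(C)\longrightarrow A_1(\cB).
$$

\begin{lemma}\label{sameclass}
Every Hecke curve at $y$ has class $h(y)$.
\end{lemma}
\begin{proof}
The class does not depend on the reduction of $E_y$, because the flag variety is rational. Every bundle $E$ has a $B$-reduction over $C$, and so defines a homomorphism $h_E$ in the same way as $E_0$. By Lemma \ref{unif}, $E$ is joined to $E_0$ by a chain of rational curves in $\Gr(E_0,x)$. For $y\neq x$ the fibre at $y$ is constant along this chain, so $h_E(y)=h(y)$. The points $y\neq x$ generate $\CH_0(C)$, hence $h_E=h$.
\end{proof}

\subsection{Homology in low degrees}
The following is a variant of the computations in \cite{AB}, \cite{Te}; see also \cite{AS} for vector bundles.

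\begin{proposition}\label{topology}
The stack $\cB$ is simply connected. The map
$$
H_1(C,\Z)(1)=H_3(P,\Z)\longrightarrow H_3(\cB,\Z)
$$
is an isomorphism of Hodge structures. A Hecke curve generates an infinite cyclic subgroup of $H_2(\cB,\Z)$, of index $|\pi_1(G_{\ad})|$.
\end{proposition}
\begin{proof}
By \cite{AB}, \cite{Te}, the stack $\cM$ has the homotopy type of the fibre of $\Map(C,BG)\to\Map(C,BG^{\ab})$ over $\xi$. Retract $C\setminus x$ onto a wedge $C_1$ of $2g$ circles. Restriction to $C_1$ gives a fibration
$$
\Omega G'\to\cM\to\cW:=\Map(C_1,BG'),
$$
whose fibre is $\Gr(E_0,x)$ up to homotopy. The group $G'$ is $2$-connected and $\pi_3(G')=\Z$. So $\cW$ is $2$-connected, and $H_3(\cW)=H^1(C_1,\pi_4(BG'))=H^1(C,\Z)$. The fibre is simply connected, has no odd homology, and its $H_2$ is generated by a Hecke curve. Hence $\cM$ is simply connected, and Serre's exact sequence reads
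$$
0\to H_3(\cM)\to H^1(C,\Z)\to\Z\to H_2(\cM)\to0 .
$$
The first map sends a $3$-cycle $\sigma$ to the function $\gamma'\mapsto\langle u,\gamma'\times\sigma\rangle$ on loops, where $u$ generates $H^4(BG',\Z)$.

Take for $\sigma$ the part of $P$ over a loop $\gamma\subset C\setminus x$ transversal to $\gamma'$. The $G'$-bundle on $\gamma'\times\sigma$ is trivialised away from the spheres lying over $\gamma\cap\gamma'$. The Hecke curve generates $\pi_2(\Omega G')=\pi_4(BG')$, so each crossing contributes its intersection sign, up to one overall sign. Thus $H_3(P)\to H^1(C,\Z)$ is Poincar\'e duality up to sign. It follows that $H_3(P)\simeq H_3(\cM)$, and that $H_2(\cM)\simeq\Z$ is generated by a Hecke curve.

The fibre of $\cM\to\cB$ is the classifying space of the centre of $G'$, a group of order $|\pi_1(G_{\ad})|$. Therefore $\cB$ is simply connected, $\pi_2(\cM)$ is a subgroup of $\pi_2(\cB)$ of this index, and $\pi_3(\cM)=\pi_3(\cB)$. For simply connected spaces, $\pi_2=H_2$ and $\pi_3\to H_3$ is onto. So $H_3(\cM)\to H_3(\cB)$ is onto. It is rationally bijective and its source is torsion free, so it is bijective.
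\end{proof}

\begin{corollary}\label{split}
The map $AJ\circ h:Jac(C)\to IJ(\cB)$ is an isomorphism, and $h$ is injective.
\end{corollary}
\begin{proof}
The Abel--Jacobi map of the ruled surface $P$ is bijective, and $IJ(P)\simeq IJ(\cB)$ by Proposition \ref{topology}. The same proposition shows that $h(\zeta)$ has nonzero homology class if $\deg\zeta\neq0$.
\end{proof}

\section{Chow generation by complete curves}\label{complete}

Let $R\subset A_1(\cB)$ be the subgroup generated by the classes of morphisms from smooth projective curves to $\cB$.

\begin{proposition}\label{curves}
We have $R=A_1(\cB)$.
\end{proposition}

A divisible group of finite exponent is zero, so this follows from the next two lemmas. In both we use a morphism $a:V\to\cB$ from a smooth quasi-projective variety, such that $a_*$ is surjective on $A_1$ (see \S\ref{stacks}). By Lemma \ref{excision}, we are free to remove from $V$ a closed subset of codimension at least two.

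\begin{lemma}\label{exponent}
The group $A_1(\cB)/R$ has finite exponent.
\end{lemma}
\begin{proof}
Apply Lemma \ref{unif} to an algebraic closure of $\C(V)$. Over some finite extension of $\C(V)$, the generic point of $V$ lifts to a Schubert variety in $\Gr(E_0,x)$. Let $f:W\to V$ be the normalisation of $V$ in this extension. After removing a subset of codimension two from $V$, we may assume the following: $W$ is smooth, the lift defines a morphism $b:W\to\cB$, and $b$ is isomorphic to $af$ outside a smooth divisor $D\subset W$.

The morphism $b$ factors through a projective variety, so it extends to a smooth projective compactification $\ov W$. Hence $b_*A_1(W)\subset b_*\CH_1(\ov W)\subset R$. The transfer along $f$ shows that $(\deg f)A_1(V)\subset f_*A_1(W)$. So it suffices to prove that $(af)_*-b_*$ takes values in $R$.

The isomorphism over $W\setminus D$ is a null-homotopy of $M(af)-M(b)$ on $M(W\setminus D)$. This difference therefore factors through a morphism
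$$
\epsilon:M(D)(1)[2]\longrightarrow M(\cB).
$$
By Lemma \ref{excision}, the group $A_1$ of the source is generated by the points $p\in D$. Choose a smooth curve $\Gamma^\circ\subset W$ which meets $D$ only at $p$, and transversally. Let $\Gamma$ be its smooth completion. Then $b$ extends to $b_1:\Gamma\to\cB$. Gluing $af|_{\Gamma^\circ}$ to $b_1|_{\Gamma\setminus p}$ gives a second morphism $b_2:\Gamma\to\cB$. The construction of $\epsilon$ applies equally to the pair $(b_2,b_1)$. Both constructions commute with restriction to $\Gamma^\circ$, by naturality of the Gysin isomorphism. Thus $\epsilon(p)=[b_2]-[b_1]\in R$.
\end{proof}

\begin{lemma}\label{divisible}
The group $A_1(\cB)/R$ is divisible.
\end{lemma}
\begin{proof}
We first extend $a$ across the boundary, \'etale locally. Let $\ov V$ be a smooth projective compactification of $V$ whose boundary is a divisor. Consider the strict henselisation of $\ov V$ at the generic point of a boundary component. It contains an algebraically closed coefficient field, over which its fraction field has transcendence degree one. By Lemma \ref{unif} and the properness of Schubert varieties, $a$ extends over this discrete valuation ring. Spreading out and shrinking, we obtain:
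\begin{itemize}
\item an open set $V'\subset\ov V$ containing $V$, with complement of codimension at least two, such that $D=V'\setminus V$ is a smooth divisor;
\item an \'etale morphism $e:W\to V'$ such that $\wt D=e^{-1}(D)$ is finite and surjective over $D$;
\item a morphism $b:W\to\cB$, and an isomorphism $b\simeq ae$ on $W\setminus\wt D$.
\end{itemize}

Let $N$ be the homotopy pushout of $M(V)\leftarrow M(W\setminus\wt D)\to M(W)$. It maps to $M(V')$ and to $M(\cB)$, and $A_1(N)\to A_1(\cB)$ is surjective. Let $R_N\subset A_1(N)$ be the preimage of $R$. We must show that $A_1(N)=R_N+mA_1(N)$ for every $m\geq1$.

The cones of $M(V)\to N$ and $M(V)\to M(V')$ are $M(\wt D)(1)[2]$ and $M(D)(1)[2]$. So the fibre of $N\to M(V')$ is $F(1)[2]$, where $F$ is the fibre of $M(\wt D)\to M(D)$. Write $H_i(F)=\Hom(\Z[i],F)$. Suslin homology in degree zero is generated by points, so $H_{-1}(F)=0$. We get an exact sequence
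\begin{equation}\label{Nseq}
H_0(F)\to A_1(N)\to A_1(V')\to0 .
\end{equation}

Next we lift curves. Let $\Gamma\to V'$ be a morphism from a smooth projective curve, with image not contained in $D$. For each point of $\Gamma$ over $D$, choose one point of $\Gamma\times_{V'}W$ above it, and delete the others. The resulting curve, together with $\Gamma\times_{V'}V$, gives an elementary Nisnevich square over $\Gamma$. Since $M(\Gamma)$ is the pushout of this square, $M(\Gamma)\to M(V')$ lifts to $N$. The morphisms $a$ and $b$ glue along the same square to a morphism $\Gamma\to\cB$. So the class of the lift lies in $R_N$.

By Chow's moving lemma, such curves generate $\CH_1(\ov V)$. By Lemma \ref{excision}, the kernel of $A_1(V')\to\CH_1(\ov V)$ is divisible. Hence $R_N+mA_1(N)$ surjects onto $A_1(V')$.

It remains to treat the first term of \eqref{Nseq}. Suslin homology with finite coefficients is singular homology \cite{SV}. Together with $H_{-1}(F)=0$, this gives
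$$
H_0(F)/m\simeq H_0\big(D(\C),\ \ker(e_*\Z/m\to\Z/m)\big).
$$
This group is generated by the differences $w-w'$ of points of $\wt D$ with the same image $p\in D$. Take a general complete intersection curve $\Gamma\subset\ov V$ through $p$. It lies in $V'$ and is transversal to $D$. Lift it twice, choosing $w$ and then $w'$ above $p$, and making the same choices elsewhere. By the Gysin isomorphism on $\Gamma$, the difference of the two lifts is, up to sign, the image of $w-w'$ in $A_1(N)$. So this image lies in $R_N$, and the lemma follows from \eqref{Nseq}.
\end{proof}

\section{Chow generation by Hecke curves and the Abel--Jacobi isomorphism}\label{hecke}

In this section $\Gamma$ is a smooth connected projective curve, and $\equiv$ denotes congruence modulo $h(\CH_0(C))$.

\begin{lemma}\label{modify}
Let $E$ be a $G$-bundle on $C\times\Gamma$ which defines a morphism to $\cB$. Let $E'$ be obtained from $E$ by modifications along finitely many curves $y\times\Gamma$. Then $[E']\equiv[E]$.
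\end{lemma}
\begin{proof}
We may assume that there is a single point $y$. The bundles $E$ and $E'$ are sections $\sigma$ and $\sigma'$ of the fibration over $\Gamma$ with fibres $\Gr(E|_{C\times p},y)$. Choose a $B$-reduction of $E|_{y\times\Gamma}$. The Iwahori orbits then stratify the fibration into Zariski locally trivial bundles of affine spaces over $\Gamma$. The section $\sigma'$ lies in a closed finite union $W$ of strata, which is projective.

By the localisation sequence, $\CH_1(W)$ is generated by $\sigma(\Gamma)$ and by Hecke curves in the fibres. Comparing degrees over $\Gamma$, we see that $\sigma'(\Gamma)-\sigma(\Gamma)$ is rationally equivalent to a combination of Hecke curves. Now apply Lemmas \ref{singular} and \ref{sameclass}.
\end{proof}

Sending a $T$-bundle $\cK$ on a base scheme to $\cL_0\boxtimes\cK$ defines a morphism $BT\to\cB$. Hence we have a homomorphism
$$
\varphi:X_*(T)=A_1(BT)\longrightarrow A_1(\cB),
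$$
with $[\cL_0\boxtimes\cK]=\varphi(\deg\cK)$ for a $T$-bundle $\cK$ on $\Gamma$. Any $T$-bundle $\cL$ on $C$ with determinant $\xi$ is of the form $\cL_0(\sum\mu_yy)$, with the $\mu_y$ in the coroot lattice. So Lemma \ref{modify} gives
\begin{equation}\label{product}
[\cL\boxtimes\cK]\equiv\varphi(\deg\cK).
\end{equation}

\begin{proposition}\label{generation}
The images of $h$ and $\varphi$ generate $A_1(\cB)$.
\end{proposition}
\begin{proof}
By Proposition \ref{curves}, it suffices to treat the class of a bundle $E$ on $C\times\Gamma$. By Lemma \ref{unif}, $E$ is trivial on $(C\setminus x)\times\Gamma^\circ$ for a dense open set $\Gamma^\circ\subset\Gamma$. A trivialisation gives a rational section of $E/B$, which is defined outside finitely many points of $C\times\Gamma$. So $E$ has a $B$-reduction $F^\circ$ on $C^\circ\times\Gamma$, for some dense open set $C^\circ\subset C\setminus x$. The $T$-bundle of $F^\circ$ is trivial on $C^\circ\times\Gamma^\circ$. It is therefore the pullback of a $T$-bundle $\cK$ on $\Gamma$.

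Extend this $T$-bundle to $C\times\Gamma$ as $\cL\boxtimes\cK$, where $\cL=\cO(\sum\nu_yy)$ and $y$ runs over $C\setminus C^\circ$. The map $X_*(T)\to X_*(G^{\ab})$ is surjective. So we can choose the $\nu_y$ such that the identification with $\det E$ on $C^\circ\times\Gamma$ extends to an isomorphism $\det(\cL\boxtimes\cK)\simeq\det E$. We are still free to add to $\nu_y$ any multiple of the sum $2\rho^\vee$ of the positive coroots.

Cover $\Gamma$ by two affine open sets $\Gamma_1,\Gamma_2$. On each affine surface $C^\circ\times\Gamma_i$, the bundle $F^\circ$ is induced from its $T$-bundle. So $F^\circ$ is given by a single unipotent gluing function on $C^\circ\times(\Gamma_1\cap\Gamma_2)$. Its components are sections of the line bundles associated with $\cL\boxtimes\cK$ by the positive roots. After adding suitable multiples of $2\rho^\vee$ to the $\nu_y$, these sections have no poles along the curves $y\times\Gamma$. Then $F^\circ$ extends to a $B$-bundle $F$ on $C\times\Gamma$ with $T$-bundle $\cL\boxtimes\cK$.

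By Lemma \ref{modify}, $[E]\equiv[F]$. Conjugating the gluing function by $2\rho^\vee(t)$ gives a family over $\mathbb A^1$, with constant determinant, which joins $F$ to $\cL\boxtimes\cK$. So $[F]=[\cL\boxtimes\cK]$, and we conclude by \eqref{product}.
\end{proof}

\begin{corollary}\label{stackiso}
There is an exact sequence
$$
0\to\CH_0(C)\xrightarrow{h}A_1(\cB)\to\pi_1(G_{\ad})\to0 .
$$
The cycle class map $A_1(\cB)\to H_2(\cB,\Z)$ is surjective, and the Abel--Jacobi map $A_1(\cB)_{\hom}\to IJ(\cB)\simeq Jac(C)$ is an isomorphism.
\end{corollary}
\begin{proof}
The map $\varphi$ vanishes on $X_*(Z)$, since $BZ\to\cB$ is constant. So it factors through the coweight lattice $\Lambda=X_*(T/Z)$. For $w$ in the Weyl group, $\cL_0\boxtimes\cK$ and $w\cL_0\boxtimes w\cK$ induce the same $G$-bundle. By \eqref{product}, $\varphi(w\lambda)\equiv\varphi(\lambda)$. Take for $\lambda$ a fundamental coweight and for $w$ the corresponding simple reflection. This shows that $\varphi(\alpha^\vee)\equiv0$ for every simple coroot $\alpha^\vee$. By Proposition \ref{generation}, $\varphi$ induces a surjection of $\pi_1(G_{\ad})$ onto the cokernel of $h$.

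Restricting bundles to $x$ gives a morphism $\cB\to BG_{\ad}$, and hence maps
$$
A_1(\cB)\to H_2(\cB,\Z)\to H_2(BG_{\ad},\Z)=\pi_1(G_{\ad}).
$$
The composite kills $h(y)$ for $y\neq x$, so it kills the image of $h$. It sends $\varphi(\lambda)$ to the class of $\lambda$. With Corollary \ref{split}, this proves the exact sequence. The surjectivity onto $H_2(\cB,\Z)$ now follows from the index computed in Proposition \ref{topology}.

A null-homologous class maps to zero in $\pi_1(G_{\ad})$. It is thus of the form $h(\zeta)$, and $\deg\zeta=0$. The last assertion follows from Corollary \ref{split}.
\end{proof}

\subsection{Proof of the main theorem}
Suppose that $(G',\delta,g)$ is not in \eqref{list}. If $c\geq3$, the inclusion $U\subset\cB$ induces isomorphisms on $A_1$, $H_2$ and $H_3$, by Lemma \ref{excision}. By Lemma \ref{codim}, the only other case is $(SL_2,1,2)$. There $c\geq2$, so the three maps are surjective. They are injective by Lemma \ref{retract}, because $U=\ov X$ is projective. So the assertions of Theorem \ref{main} outside \eqref{list} follow from Corollary \ref{stackiso}. The triples in \eqref{list} are treated in \S\ref{exceptions}. \qed

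\subsection{Proof of Theorem \ref{quotient}}
By the exact sequence \eqref{relseq}, the left side of \eqref{ILmap} is the image of $A_1(U)_{\hom}\otimes\Q$ in $\CH_1(\ov X;\Q)$.

Suppose that $(G',\delta,g)\neq(SL_2,0,2)$, so that $c\geq2$. Then $H_2(U)=H_2(\cB)$, and $A_1(U)_{\hom}\to A_1(\cB)_{\hom}$ is surjective. The map $H_3(U,\Q)\to H_3(\cB,\Q)$ is surjective, and its kernel is a quotient of $H_4(\cB,U;\Q)$, which has weight $-4$. So $H_3(\cB,\Q)$ is the weight $-3$ quotient of $H_3(U,\Q)$. By \cite{De}, this quotient is the image of $H_3(U,\Q)$ in $H_3(\ov X,\Q)$. It is a direct summand there, by semisimplicity.

Let $z\in A_1(U)_{\hom}\otimes\Q$. If $z$ vanishes in $\CH_1(\ov X;\Q)$, then its Abel--Jacobi invariant vanishes in $IJ(\cB)\otimes\Q$. So $z$ vanishes in $A_1(\cB)\otimes\Q$, by Corollary \ref{stackiso}. The converse holds by Lemma \ref{retract}. Hence the left side of \eqref{ILmap} is $A_1(\cB)_{\hom}\otimes\Q\simeq Jac(C)\otimes\Q$.

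For $(SL_2,0,2)$ we have $X=\p^3$ \cite{NR1}. By Lemma \ref{retract}, the map $A_1(U)\to\CH_1(\ov X)$ factors through $\CH_1(\p^3)=\Z$. So it kills the null-homologous classes. \qed

\section{The three exceptional cases}\label{exceptions}

For $(SL_2,0,2)$, the variety $U$ is the complement of a Kummer quartic $S$ in $\p^3$ \cite{NR1}. So $H^3_c(U,\Q)=H^2(S,\Q)/H^2(\p^3,\Q)$ is pure of weight two, with Hodge numbers $1,3,1$. Thus $IJ(U)$ is a quotient of $\C^4$ by a lattice of rank five, and is not compact. The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
Let $G'=SL_r$ and $\delta=0$, with $(r,g)=(2,3)$ or $(3,2)$. Then the kernel of $AJ$ on $A_1(U)_{\hom}$ contains an element of infinite order.
\end{proposition}
\begin{proof}
Choose an approximation $V\to\cB$ as in \S\ref{stacks}, which also computes the cohomology of $\cB$ in degrees at most $7$. Let $V_U$ be the preimage of $U$. We may compute $A_1(U)$ and $AJ$ on $V_U$.

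For $1\leq j\leq r-1$, consider the non-split extensions $0\to F_1\to E\to F_2\to0$ with $\det E$ trivial, where $F_1,F_2$ are stable of degree zero and $F_1$ has rank $j$. By stability, $F_1$ is the only proper nonzero subbundle of $E$ of degree zero. So these bundles give $r-1$ distinct irreducible subvarieties $\Sigma_j\subset V$, of codimension $j(r-j)(g-1)=2$. The line bundle $\det F_1$ defines a dominant rational map $q_j$ from $\Sigma_j$ to $Jac(C)$. It is a morphism on a desingularisation of $\Sigma_j$.

Let $\theta$ be a nonzero holomorphic $g$-form on $Jac(C)$. The Gysin images of the classes $q_j^*\theta$ lie in $F^{g+2}H^{g+4}(\cB,\C)$. By \cite{AB}, the ring $H^*(\cB,\C)$ is generated by the K\"unneth components of the Chern classes $c_2,\dots,c_r$ of the universal bundle. Their Hodge types $(p,q)$ satisfy $p\leq2q$, with equality only for $g$ generators of type $(2,1)$. Hence $F^5H^7=0$, and $\dim F^4H^6\leq1$ when $g=2$. In both of our cases, some nontrivial combination $\sum a_jq_j^*\theta$ has Gysin image zero. Fix $j$ with $a_j\neq0$.

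Remove a closed subset of codimension three from $V$, so that $V\setminus V_U$ becomes smooth of pure codimension two. By the Gysin sequence, there is a class $\omega\in H^{g+3}(V_U,\C)$ whose residue along $\Sigma_j$ is $a_jq_j^*\theta$. Choose a smooth locally closed subvariety $S\subset\Sigma_j$ of dimension $g$ which dominates $Jac(C)$, and a point $s_0\in S$. All these varieties and maps are defined over a countable algebraically closed field $k\subset\C$. Consider the composite
$$
\alpha:M(S\times\Gm)(1)[2]\longrightarrow M(S)(2)[3]\longrightarrow M(V_U).
$$
The first arrow is given by $\mathrm{id}_S-s_0$ and the projection $M(\Gm)\to\Z(1)[1]$. The second comes from the boundary map of the Gysin triangle. Let $z\in A_1(U)$ be the value of $\alpha$ at a complex point $(s,t)$ which is generic over $k$.

The Hodge realisations of $s-s_0$ and of $t$ both lie in groups $\Ext^1$. Since $\Ext^2$ vanishes for mixed Hodge structures, the realisation of $z$ is zero. That is, $z$ is null-homologous and $AJ(z)=0$.

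Suppose that $z$ is torsion. The base change from $k(S\times\Gm)$ to $\C$ has torsion kernel on motivic homology. So a nonzero multiple of $\alpha$ vanishes on a dense open subset of $S\times\Gm$. But $\alpha^*\omega$ is a nonzero multiple of $q_j^*\theta\wedge dt/t$. This is a nonzero logarithmic form, so its cohomology class is nonzero on every dense open subset \cite{De}. This is a contradiction.
\end{proof}

\section{Groups which are not simply connected}

We prove Theorem \ref{isogeny}. Let $\cB_H$ be the stack of $H$-bundles of the given type, rigidified along the centre of $H$. The dimension counts in Lemma \ref{codim} show that the complement of $U_H$ has codimension at least three. So $U_H$ and $\cB_H$ have the same $A_1$, $H_2$ and $H_3$.

Choose $G$ and $\xi$ with the same adjoint group and the same $\delta$. Both $\cB$ and $\cB_H$ are connected finite \'etale covers of the stack of $G_{\ad}$-bundles of type $\delta$, and $\cB$ is simply connected. So there is a finite \'etale cover $\cB\to\cB_H$. By transfer, it is rationally surjective on $A_1$. It is rationally bijective on $H_2$ and $H_3$, which have ranks $1$ and $2g$ on both sides \cite{AB}. Let $\cD_k$ be the groups defined in \S\ref{AJdef}. Corollary \ref{stackiso} gives
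\begin{equation}\label{rational}
A_1(U_H)\otimes\Q\simeq\cD_2(U_H)\otimes\Q .
\end{equation}
This proves the rational assertion.

The homotopy type of $\cB_H$ depends functorially on the oriented surface underlying $C$. So the lattice $H_3(\cB_H,\Z)/\mathrm{torsion}$ in $H_1(C,\Q)(1)$ is stable under $Sp_{2g}(\Z)$. This group acts irreducibly modulo every prime, so the lattice is a rational multiple of $H_1(C,\Z)(1)$. Hence $IJ(U_H)\simeq Jac(C)$.

For integer coefficients we use the following statement from the preprint \cite[Theorem 3.2]{HW1}. \emph{For a smooth projective rationally connected variety $\ov X$, the map $L_1H_k(\ov X)\to H_k(\ov X,\Z)$ from Lawson homology is bijective for $k=2$ and surjective for $k=3$.} For all $k\geq2$, its kernel and cokernel have finite exponent; see \cite[\S2.1]{HW2}. So the cone of the comparison map has zero homology in degrees $1,2,3$, and torsion homology in higher degrees. With coefficients in $\Q/\Z$, the comparison is therefore bijective for $k=2,3$ and surjective for $k=4$. With these coefficients, Lawson homology is the motivic homology $H_{k,1}$; see \cite{SV} and \cite[\S2.1]{HW2}.

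Apply this to a compactification $\ov X$ of $U_H$, which is unirational by Lemma \ref{unif}. The cone of $M(U_H)\to M(\ov X)$ is the twist by $\Z(1)$ of an effective geometric motive. For this cone the comparison is bijective in all degrees, by \cite{SV}. It follows that
$$
H_{k,1}(U_H,\Q/\Z)\simeq H_k(U_H,\Q/\Z)\qquad(k=2,3).
$$
Omitting $U_H$ from the notation, we have a commutative diagram
$$
\begin{array}{ccccccccc}
0&\to&H_{3,1}(\Q/\Z)&\to&A_1&\to&A_1\otimes\Q&\to&H_{2,1}(\Q/\Z)\\
&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H_3(\Q/\Z)&\to&\cD_2&\to&\cD_2\otimes\Q&\to&H_2(\Q/\Z).
\end{array}
$$
The rows come from the coefficient sequences. The lower row is exact on the left because $\cD_3\otimes\Q/\Z=0$. Indeed, $\cD_3$ is an extension of the torsion group $\Hom(\Z(1),H_3)$ by the divisible group $\Ext^1(\Z(1),H_4)$. The upper row is then exact on the left as well, since the first vertical map is injective. By \eqref{rational} and the five lemma, $A_1(U_H)\simeq\cD_2(U_H)$. This proves Theorem \ref{isogeny}. \qed

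\section{The usual Chow group of one cycles on a log resolution}

We prove Proposition \ref{usual}. Here $X=\cSU_C(r,L)$. It is locally factorial \cite{DN}, and its singular locus is $X\setminus U$ \cite{NR1}. Let $\pi:\ov X\to X$ be the resolution. By \cite[Lemma 2.62]{KM}, there is an exceptional divisor $\Delta=\sum a_iD_i$ such that $-\Delta$ is $\pi$-ample. The $D_i$ are smooth.

Let $S\subset X$ be the closure of the locus of sums $F_1\oplus F_2$ of two stable bundles, where $F_1$ has rank $r/\gcd(r,\deg L)$. It is an irreducible component of $X\setminus U$. The line bundle $\det F_1$ is well defined, up to the involution $\det F_1\mapsto L\otimes(\det F_1)^{-1}$ when the two ranks are equal. So it gives a dominant rational map $q:S\dashrightarrow\Kum$. Rational maps between smooth projective varieties act on $\CH_0$, and we define
$$
\psi:\CH_1(\ov X)\to\CH_0(\Kum),\qquad \psi(z)=\sum_{\pi(D_i)=S}a_i\,(q\pi)_*(z|_{D_i}).
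$$

The fibres of $\pi$ over $S$ have positive dimension, since $X$ is normal and is singular along $S$. Choose a curve in the geometric generic fibre over $S$ and spread it out. We get a smooth projective variety $S'$, generically finite over $S$, on which $q$ becomes a morphism $q'$. We also get a correspondence $\Theta:\CH_0(S')\to\CH_1(\ov X)$ which sends a general point $s$ to a curve in the corresponding fibre of $\pi$.

This curve meets only those $D_i$ with $\pi(D_i)=S$. The map $q\pi$ is defined along it and has constant value $q'(s)$. Hence $\psi\Theta(s)=-m\,q'(s)$, where $m=-\Delta\cdot\Theta(s)>0$. General points generate $\CH_0(S')$, so $\psi\Theta=-m\,q'_*$.

The correspondence $\Theta$ sends the Albanese kernel of $S'$ into the kernel of the Abel--Jacobi map. The Albanese variety of $\Kum$ is zero. Pulling back to a multisection of $q'$, we see that $q'_*$ maps the rational Albanese kernel of $S'$ onto $\CH_0(\Kum;\Q)_{\hom}$. So $\psi$ gives the required surjection. Finally, $\Kum$ carries nonzero holomorphic two-forms, so $\CH_0(\Kum;\Q)_{\hom}$ is infinite dimensional by the theorem of Mumford and Roitman \cite{Mu}, \cite{Ro}. \qed

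\section{Appendix: relative Chow groups and motivic homology}

\subsection{Relative Chow groups}\label{AJdef}
We work in Voevodsky's category of effective motives over $\C$ with integer coefficients \cite{MVW}, regarded as a stable $\infty$-category. For a smooth variety $V$, put
$$
H_{k,1}(V)=\Hom(\Z(1)[k],M(V)),\qquad A_1(V)=H_{2,1}(V).
$$
We use the same notation for motives. If $V$ is projective, then $A_1(V)=\CH_1(V)$.

Let $U=\ov X\setminus\ov Y$ be as in the introduction. By duality,
$$
A_1(U)=\Hom(M^c(U),\Z(n-1)[2n-2]).
$$
The motive $M^c(U)$ is represented by the complex formed by $\ov X$ and the intersections of the components of $\ov Y$. So $A_1(U)$ is computed by the double complex of Bloch's cycle complexes on these varieties. This is the definition of $\rCH^{n-1}(\ov X,\ov Y)$ in \cite{KL} and \cite[Appendix]{IL}. There is an exact sequence
\begin{equation}\label{relseq}
\rCH^{n-1}(\ov Y,1)\to A_1(U)\to\CH_1(\ov X).
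\end{equation}

The integral Hodge realisation \cite{LW} maps $H_{k,1}(V)$ to the absolute Hodge homology group $\cD_k(V)$. The latter is an extension
$$
0\to\Ext^1(\Z(1),H_{k+1}(V,\Z))\to\cD_k(V)\to\Hom(\Z(1),H_k(V,\Z))\to0,
$$
with $\Hom$ and $\Ext$ taken in mixed Hodge structures. For $k=2$ the left term is $IJ(V)$, by Poincar\'e duality. This defines the cycle class map and the Abel--Jacobi map. Both are covariant for arbitrary morphisms of smooth varieties.

\begin{lemma}\label{excision}
Let $V^\circ\subset V$ be open, with complement of codimension at least $c$.
\begin{enumerate}
\item If $c\geq3$, then $V^\circ\to V$ is bijective on $A_1$, $H_2$ and $H_3$.
\item If $c\geq2$, it is bijective on $H_2$, surjective on $H_3$, and surjective with divisible kernel on $A_1$.
\item If the complement is a smooth divisor $D$, then the cone of $M(V^\circ)\to M(V)$ is $M(D)(1)[2]$. Its $A_1$ is the Suslin homology $H_0(D)$, which is generated by points.
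\end{enumerate}
\end{lemma}
\begin{proof}
By the Gysin triangle, the cone is a successive extension of motives $M(W)(j)[2j]$, with $W$ smooth and $j\geq c$. This gives the statements on singular homology. By the cancellation theorem, $H_{k,1}$ of such a motive is the Suslin homology of $W\times\Gm^{\wedge(j-1)}$ in degree $k-j-1$. It vanishes for $k\leq j$. For $k=j+1$ it is a quotient of a sum of copies of $K^M_{j-1}(\C)$, indexed by the points of $W$. This is divisible when $j\geq2$. The lemma follows from the long exact sequences.
\end{proof}

\subsection{Stacks}\label{stacks}
The motive of a smooth stack is the homotopy colimit of the motives of the smooth varieties mapping to it \cite{CDH}. The stack $\cB$ is exhausted by open substacks $[Q/GL_N]$, with $Q$ smooth, quasi-projective and linearised, whose complements have arbitrarily large codimension. Let $O$ be the space of $N\times m$ matrices of rank $N$, with $m$ large, and put $V=(Q\times O)/GL_N$. We call $V\to\cB$ an \emph{approximation}, following Totaro's construction; compare \cite{HP}.

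The smooth quasi-projective variety $V$ is open in a vector bundle over $[Q/GL_N]$, with complement of large codimension. By homotopy invariance and the proof of Lemma \ref{excision}, a large enough approximation computes $H_{k,1}(\cB)$ and $H_k(\cB)$ in any given range of degrees. In this way the Abel--Jacobi map and Lemma \ref{excision} extend to $\cB$ and its open substacks, and likewise to $\cB_H$.

\begin{lemma}\label{retract}
Let $U$ be a dense open subset both of a smooth projective variety $\ov X$ and of a smooth variety $V$. Then the maps from $A_1(U)$ and $H_k(U)$ to the corresponding groups of $\ov X$ factor through those of $V$. The same holds with $\cB$ in place of $V$.
\end{lemma}
\begin{proof}
We have $\Hom(M(V),M(\ov X))=\CH^n(V\times\ov X)$, and similarly for $U$. So the closure of the graph extends $M(U)\to M(\ov X)$ to $M(V)$. For $\cB$, apply this argument to an approximation $V$ and the preimage of $U$ in it.
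\end{proof}

\begin{lemma}\label{singular}
A morphism to $\cB$ from a projective variety $W$, possibly singular, induces a homomorphism $\CH_1(W)\to A_1(\cB)$. It sends a curve to the class of its normalisation.
\end{lemma}
\begin{proof}
The divisor of a function on a surface in $W$ is the pushforward of its divisor on a desingularisation of that surface. There it is zero in $\CH_1=A_1$. The assignment is compatible with pushforward: a finite cover of curves multiplies the class by its degree, and a contracted curve has class zero.
\end{proof}

\end{document}
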